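\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[The size of the failure of Bombieri's conjecture]{On the size of the failure of Bombieri's conjecture for univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bombieri conjectured that the lower limit $\sigma_{mn}$ of $(n-\re a_n)/(m-\re a_m)$, as a normalized univalent function tends to the Koebe function, equals a certain trigonometric minimum $B_{mn}$. Efraimidis showed that $\sigma_{mn}<B_{mn}$ for a large set of pairs $m>n$. We find an asymptotic formula for $\sigma_{mn}$ which is uniform in both indices. It shows that, whenever $B_{mn}\neq0$,
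$$
\frac{B_{mn}}{\sigma_{mn}}\asymp 1+\Big(\frac{m-n}{m+n}\Big)^2\log m .
$$
We also prove that the local constant $\sigma_{mn}$ is valid for all univalent functions when $n$ is even, $n-1$ divides $m-1$ and $m$ is large. In particular, for large $m$ the best constant in Bombieri's inequality $m-\re a_m\le c_m(2-\re a_2)$ is $c_m=1/\sigma_{m2}=\frac14m^3\log m+O(m^3)$.
\end{abstract}

\maketitle

\section{Introduction}

We write $S$ for the family of univalent functions $f(z)=z+a_2z^2+a_3z^3+\ldots$ in the unit disk $\mathbb D$. By de Branges' theorem \cite{dB} we have $|a_n|\le n$, with equality only for the Koebe function $K(z)=z/(1-z)^2$ and its rotations $K_\omega(z)=\overline\omega K(\omega z)$. Thus the deficits
$$
D_n(f)=n-\re a_n
$$
are non-negative, and one may ask how they compare with each other. Bombieri \cite{Bom} conjectured that for $m,n\ge2$ the numbers
$$
\sigma_{mn}=\liminf_{f\to K}\frac{D_n(f)}{D_m(f)}
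\qquad\text{and}\qquad
B_{mn}=\min_{x\in\mathbb R}\frac{n\sin x-\sin nx}{m\sin x-\sin mx}
$$
are equal; here $f\in S$ tends to $K$ locally uniformly. This is so if only real coefficients are allowed (Bshouty and Hengartner \cite{BH}), and one always has $\sigma_{mn}\le B_{mn}$ (Prokhorov and Roth \cite{PR}). Both numbers vanish if $m$ is even and $n$ is odd. We call all other pairs $(m,n)$ \emph{admissible}.

The first counterexample, the pair $(3,2)$, is due to Greiner and Roth \cite{GR}. Prokhorov and Vasil'ev \cite{PV} added $(4,2)$, $(2,4)$ and $(3,4)$, and Leung \cite{Le} all admissible pairs with $m>n$ and $n\le3$. Efraimidis \cite{Ef} proved that
\be\label{B}
B_{mn}=\frac{n^3-n}{m^3-m},
\ee
and deduced that $\sigma_{mn}<B_{mn}$, when $m>n$ have the same parity and when $m$ is odd, $n$ is even and $n\le(m+1)/2$. Efraimidis and Pastor \cite{EP} extended the last range to $n\le0.8194\,m$ for $m\ge81$.

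These papers do not tell how large the discrepancy is. Both \cite{Ef} and \cite{EP} rest on Leung's estimate
\be\label{Leung}
\sigma_{mn}\le\frac{(n-1)(2n^2-4n+3)}{(m-1)(2m^2-4m+3)},
\ee
which gains over \eqref{B} a factor that is less than $4$ and tends to $1$ as $n\to\infty$. We show that the true factor is unbounded, and we find its size for all admissible pairs, including those with $m<n$.

\begin{theorem}\label{main}
For all admissible pairs, with an absolute implied constant,
$$
\frac1{\sigma_{mn}}=\frac{m(m-n)^2}{n^3}\log\min\{m,n\}+\frac32\cdot\frac{m^3-m}{n^3-n}\,\log^+\frac mn+O\Big(\frac mn+\frac{m^3}{n^3}\Big).
$$
\end{theorem}

The error term is comparable to $1/B_{mn}$, the value predicted by Bombieri. This leads to the following quantitative form of the results in \cite{Ef} and \cite{EP}.

\begin{corollary*}
If $m>n$ and \eqref{B} holds, then
$$
\frac{B_{mn}}{\sigma_{mn}}=\Big(1-\frac nm\Big)^2\log n+\frac32\log\frac mn+O(1).
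$$
For every admissible pair, $B_{mn}/\sigma_{mn}$ lies between two positive absolute multiples of $1+\big(\frac{m-n}{m+n}\big)^2\log m$.
\end{corollary*}

For example, as $n\to\infty$ through even values, $\sigma_{2n,n}\sim1/(2\log n)$ and $\sigma_{n,2n}\sim8/\log n$, while the conjectured values stay away from zero.

Our second result concerns the whole class $S$. Bombieri proved that there are constants $c_m$ such that
\be\label{cm}
m-\re a_m\le c_m(2-\re a_2),\qquad f\in S,
\ee
and asked for their size; see \cite[Problem 6.3]{Ha} and the account in \cite{AB}. For real coefficients the best constant is $(m^3-m)/6$, as Leeman \cite{Lee} showed. More generally, one may try to bound $D_m$ by a multiple of $D_n$ on $S$. The rotations $K_\omega$ with $\omega^{n-1}=1$ show that this is possible only if $n-1$ divides $m-1$, and no constant can be better than the local one.

\begin{theorem}\label{global}
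For every even $n$ there is $m_0(n)$ such that, if $m\ge m_0(n)$ and $n-1$ divides $m-1$, then
\be\label{glob}
n-\re a_n\ \ge\ \sigma_{mn}\,(m-\re a_m)\qquad\text{for all } f\in S.
\ee
Equality holds only for $f=K_\omega$ with $\omega^{n-1}=1$.
\end{theorem}

Taking $n=2$ in the two theorems, we answer Bombieri's question for large $m$.

\begin{corollary*}
For all large $m$ the least constant in \eqref{cm} is
$$
c_m=\frac1{\sigma_{m2}}=\frac14\,m^3\log m+O(m^3).
$$
\end{corollary*}

Like \cite{Le} and \cite{Ef}, we start from Bombieri's second variation of the Koebe function. The principle that it governs the local problem goes back to \cite{Bom} and underlies \cite{PV}, and classical orthogonal polynomials were applied to it by Leung. Our main observation is that in suitable coordinates it is the energy of an explicit electrical network plus one square. The two logarithms in Theorem~\ref{main} are resistances in this network. For Theorem~\ref{global} we add Pontryagin's maximum principle and show that the terms beyond the second variation have the favourable sign.

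Our constants are not explicit, so Theorem~\ref{main} does not decide whether $\sigma_{mn}<B_{mn}$ for an individual pair. Also, we have not been able to treat small $m$ or odd $n$ in Theorem~\ref{global}, although we expect these restrictions to be unnecessary.

\begin{conjecture*}
Inequality \eqref{glob} holds whenever $n-1$ divides $m-1$.
\end{conjecture*}

\section{Auxiliary lemmas}

The constants implied by $O$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise, and $[z^k]$ extracts the $k$-th Taylor coefficient. We put
$$
\la=\frac mn,\qquad b_n=\frac{n^3-n}6,\qquad A_n(x)=n-\frac{\sin nx}{\sin x}.
$$

\begin{lemma}\label{lemA}
On $[0,\pi]$ we have $A_n(x)\asymp n\min\{1,n^2s_n^2\}$, where $s_n=\sin(x/2)$ for even $n$ and $s_n=\sin x$ for odd $n$. For admissible pairs, $1/B_{mn}\asymp\la+\la^3$.
\end{lemma}

\begin{proof}
For $x\le\pi/n$ we have $A_n(x)=\sum_{k=0}^{n-1}\big(1-\cos(n-1-2k)x\big)\asymp n^3x^2$, while $A_n(\pi-x)$ equals $A_n(x)$ for odd $n$ and lies in $[n,2n]$ for even $n$. On the remaining interval $|\sin nx/\sin x|\le n/2$. For admissible pairs $s_m\le2s_n$, so $A_m/A_n\lesssim\la+\la^3$. Taking $x\to0$ and $x=\pi/2$ gives the lower bound for $1/B_{mn}$.
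\end{proof}

We use Loewner's equation in the form
\be\label{Loew}
\frac{\partial w}{\partial t}=-w\,\frac{1-\kappa w}{1+\kappa w},\qquad w(z,0)=z,\qquad \kappa(t)=e^{i\theta(t)}.
\ee
Every measurable $\theta:[0,\infty)\to[-\pi,\pi]$ generates a function $f=\lim_{t\to\infty}e^tw$ in $S$, and $\theta\equiv0$ generates $K$. Every single-slit mapping arises from a continuous $\kappa$, and such mappings are dense in $S$ (see \cite[Ch.~3]{Du} and \cite[Ch.~6]{Po}). We write
$$
u=e^{-t},\qquad\phi(u)=\theta(t),\qquad\chi=2-2\cos\phi,
$$
and take norms of $\phi$ in $L^p[0,1]$. With $X_u(F)=2F^2(1+4uF)^{-1/2}$ we define
\begin{gather*}
P_k(y)=[z^k]\frac{K^2}{1+yK},\qquad
\cQ_k(\phi)=\int_0^1\phi(u)^2P_k(4u)\,du+\cB_k(\phi),\\
\cB_k(\phi)=\iint_{0<u<v<1}\phi(u)\phi(v)\,[z^k]\big(X_u'(K)X_v(K)\big)\,du\,dv .
\end{gather*}
Up to sign, $\cQ_k$ is the $k$-th coefficient of Bombieri's second variation \cite[(4.1)]{Bom}. Note that $P_2=1$, $P_3(y)=4-y$, $\cB_2=0$ and $\cB_3(\phi)=4(\int\phi)^2$. For $y=2-2\cos x$ we have $K/(1+yK)=z/(1-2z\cos x+z^2)$, whence $P_k(y)=A_k(x)/A_2(x)$. Thus $P_k>0$ on $[0,4]$ for even $k$, and $P_k(4)=0$ for odd $k$.

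\begin{lemma}\label{lemExp}
If $\theta$ generates $f$, then $D_2(f)=\int_0^1\chi\,du$ and, with constants depending on $k$,
$$
D_k(f)=\int_0^1\chi\,P_k\big((4-\chi)u\big)\,du+\cB_k(\sin\phi)+O\big(\|\phi\|_2\|\phi\|_3^3\big).
$$
In particular, $D_k(f)=\cQ_k(\phi)+O(\|\phi\|_4^4)$.
\end{lemma}

\begin{proof}
The functions $F_u=e^tK(w(\cdot,t))\in S$ join $F_1=K$ to $F_0=f$. By \eqref{Loew},
\be\label{Y}
\frac{\partial F}{\partial t}=\frac{2(\kappa-1)wF}{(1-w)(1+\kappa w)}=uY_u(F),\quad
Y_u(F)=\frac{F^2\big(2i\sin\phi\,\sqrt{1+4uF}-\chi\big)}{1+(4-\chi)uF}.
\ee
(Multiply numerator and denominator by $1+\overline\kappa w$ and use $K(w)=uF$.) Hence $F_u=K+\int_u^1Y_v(F_v)\,dv$, and the coefficient of $z^2$ gives $D_2$.

We now work modulo $z^{k+1}$ and apply $\re$, $\im$ and $O$ to the coefficients. Put $s=\|\phi\|_2$. The integral equation gives first $F_u=K+O(s)$ and then $\re F_u=K+O(s^2)$. So any power series $Z$ with bounded real coefficients satisfies
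$$
\re Z(F_u)=Z(K)+O(s^2),\qquad \im Z(F_u)=Z'(K)\im F_u+O(s^3).
$$
The factor of $i\sin\phi$ in $Y_u$ is such a series and equals $X_u+O(\phi^2)$. Since $s\le\|\phi\|_3$, we obtain
\begin{align*}
\im F_u&=\int_u^1\sin\phi(v)\,X_v(K)\,dv+O(\|\phi\|_3^3),\\
K-\re F_0&=\int_0^1\Big(\frac{\chi K^2}{1+(4-\chi)uK}+\sin\phi\;X_u'(K)\im F_u\Big)du+O(s\|\phi\|_3^3).
\end{align*}
This is the expansion. The last claim follows by H\"older's inequality.
\end{proof}

Next we describe the network. Fix $n\ge2$. We call two positive integers $j,k$ \emph{neighbours}, and write $j\sim k$, if $|j-k|<n<j+k$ and $j+k+n$ is odd. The neighbours of $j$ are the $\min\{j,n\}$ numbers $|n-j|+1,|n-j|+3,\ldots,n+j-1$. Let
$$
v_{jk}=\tfrac2n\min\{jk,(n-j)(n-k)\}\quad\text{if } j,k<n,
$$
and $v_{jk}=0$ otherwise. For a real sequence $\eta=(\eta_j)_{j\ge1}$ put
\begin{gather*}
G_n(\eta)=\sum_{j<k,\ j\sim k}(j+k)(\eta_j-\eta_k)^2,\qquad
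V_n(\eta)=\sum_{j<k}v_{jk}(\eta_j-\eta_k)^2,\\
\ell_n(\eta)=\sum_{j<n}(n-j)\eta_j,\qquad E_n=G_n+V_n,\qquad Q_n=E_n+\tfrac2n\,\ell_n^2 .
\end{gather*}
The same letters with two arguments denote the associated bilinear forms. The conductances $\omega_{jk}=(j+k)1_{j\sim k}+v_{jk}$ of $E_n$ satisfy, by direct summation,
\be\label{rows}
\sum_kv_{jk}=j(n-j)^+,\qquad\sum_k\omega_{jk}=2nj.
\ee
Note that $E_2(\eta)=\sum_{k\ge2}(2k-1)(\eta_k-\eta_{k-1})^2$ and $Q_2(\eta)=E_2(\eta)+\eta_1^2$. Let $\cH_n$ be the space of sequences with $G_n(\eta)<\infty$. We also write
$$
\|\eta\|^2=\sum_j j\eta_j^2,\qquad\eta_j^*=(-1)^j\eta_j,\qquad\one=(1,1,\ldots).
$$
For odd $n$ neighbours have the same parity, so $G_n(\eta^*)=G_n(\eta)$.

\begin{lemma}\label{lemQ}
Let $p_k$ be the Legendre polynomials. The formula
$$
\eta_j=\sum_{k=0}^{j-1}\int_0^1\phi(u)\,p_k(1-2u)\,du
$$
defines a bijection of the real space $L^2[0,1]$ onto $\cH_2$, and $\cQ_n(\phi)=Q_n(\eta)$ for all $n\ge2$.
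\end{lemma}

The proof is a calculation, which we postpone to the Appendix. The next two lemmas estimate $E_n$ from above and from below.

\begin{lemma}\label{lemUp}
For every real sequence $\eta$:
\begin{itemize}
\item[(a)] $E_n(\eta)\le4n\|\eta\|^2$ and $V_n(\eta)\le2\sum_{j<n}j(n-j)\eta_j^2$;
\item[(b)] $(\eta_k-\eta_j)^2\le E_2(\eta)\log(k/j)$ for $j<k$, and $\sum_{j\le n}(\eta_j-\eta_n)^2\le nE_2(\eta)$;
\item[(c)] $E_n(\eta)\lesssim n^3E_2(\eta)$. In particular, $\cH_2\subset\cH_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{rows}, and (b) from the Cauchy--Schwarz inequality. Applied to $\eta-\eta_n\one$ they give $V_n\lesssim n^3E_2$. For neighbours $j<k$ we have $(\eta_k-\eta_j)^2\le n\sum_{j<l\le k}(\eta_l-\eta_{l-1})^2$. A given $l$ occurs only if $l-n<j<l$, so by \eqref{rows} its total weight is at most $2n^3l$. Hence $G_n\lesssim n^3E_2$.
\end{proof}

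\begin{lemma}\label{lemDec}
Every $\eta\in\cH_n$ can be written as $\eta=c\one+\alpha+\beta^*+r$, where $\alpha_j=\beta_j=0$ for $j\le n$, $\beta=0$ if $n$ is even, and
$$
n^3E_2(\alpha)+n^3E_2(\beta)+n\|r\|^2\lesssim E_n(\eta).
$$
\end{lemma}

\begin{proof}
Two indices $j<j'\le j+n$ of the same parity have $\min\{j,n-\frac{j'-j}2\}\ge\min\{j,\frac n2\}$ common neighbours $k$. For each of these, $j/\min\{j,\frac n2\}\le2(j+k)/n$. Averaging over them we get
$$
j(\eta_j-\eta_{j'})^2\le\frac4n\sum_{k\sim j}(j+k)(\eta_j-\eta_k)^2+\frac4n\sum_{k\sim j'}(j'+k)(\eta_{j'}-\eta_k)^2 .
$$
An index belongs to at most $n$ such pairs $(j,j')$, so summing over the pairs gives
\be\label{two}
\sum j(\eta_j-\eta_{j'})^2\le8G_n(\eta).
\ee

Let $h=2\lfloor(n+2)/4\rfloor$, so that $h\le2h-2\le n\le3h$, and let $J_p=\{j:(p-1)h<j\le ph\}$ for $p\ge1$. For $j\in J_p$ let $\tilde\eta_j=x_p+(-1)^jy_p$ be the mean of the $\eta_k$, with weights $k$, over those $k\in J_p$ which have the parity of $j$. Each parity class of $J_p$ has total weight $\asymp pn^2$. All pairs $j<j'$ of equal parity in $J_p\cup J_{p+1}$ occur in \eqref{two}, and they satisfy $j\ge jj'/(2ph)$. We use the variance identity for the pairs within a block and Jensen's inequality for those in adjacent blocks. This gives
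\be\label{blocks}
n\|\eta-\tilde\eta\|^2+n^3\sum_p p\big((x_{p+1}-x_p)^2+(y_{p+1}-y_p)^2\big)\lesssim G_n(\eta).
\ee
By Lemma~\ref{lemUp}(a) it follows that $E_n(\tilde\eta)\lesssim E_n(\eta)$.

If $n$ is even and $p\ge3$, any two elements of $J_p$ of opposite parity are neighbours, so $n^3\sum_{p\ge3}py_p^2\lesssim G_n(\tilde\eta)$. If $n$ is odd, then $v_{jk}=2jk/n$ for $j<k$ in $J_1$, so $n^3y_1^2\lesssim V_n(\tilde\eta)$.

Now take $c=x_1$. Let $\alpha_j$ vanish for $j\le3h$, equal $x_p-x_1$ at $j=ph$ for $p\ge4$, and be linear in between. For odd $n$ define $\beta$ in the same way from the values $y_p$. The quantities $E_2(\alpha)$, $E_2(\beta)$ and $n^{-2}\|\tilde\eta-c\one-\alpha-\beta^*\|^2$ are then bounded by a constant times the sum over $p$ in \eqref{blocks}, plus a constant times $\sum_{p\ge3}py_p^2$ for even $n$, or $y_1^2$ for odd $n$. The lemma follows.
\end{proof}

The last lemma, needed only for Theorem~\ref{global}, allows complex values of $\theta$.

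\begin{lemma}\label{lemFlow}
Let $|z|=e^{-d_0}<1$. Let $\theta$ be bounded, measurable and complex-valued, and suppose that $y=|\im\theta|$ satisfies
$$
y(t)\le\tfrac15\min\{1,d_0e^{t/2}\},\qquad\int_0^\infty e^{-t/2}y(t)\,dt\le\tfrac15d_0 .
$$
Then the solution of \eqref{Loew} exists for all $t$, the function $d=-\log|w|$ increases, $\sinh(d/2)\ge\frac14d_0e^{t/2}$ and $|\kappa w|^2\le|w|$. Moreover, $U=e^{-t/2}(z/w)^{1/2}(1-w)$ satisfies
\be\label{U}
\frac{\partial U}{\partial t}=e^{-t/2}(1-\kappa)\frac{z\,(w/z)^{1/2}}{1+\kappa w},\qquad
|U-(1-z)|^2\le\log\frac1{1-|z|}\int_0^\infty e^{-t}|1-\kappa|^2dt .
\ee
\end{lemma}

\begin{proof}
As long as $\sinh(d/2)\ge\frac14d_0e^{t/2}$ we have $y\le d/2$, hence $|\kappa w|^2\le e^{-d}$ and
$$
d'=\frac{1-|\kappa w|^2}{|1+\kappa w|^2}\ge\tanh\frac{d-y}2 .
$$
Therefore
$$
\Big(e^{-t/2}\sinh\frac d2\Big)'\ge-\frac{e^{-t/2}\sinh(y/2)}{2\cosh((d-y)/2)}\ge-\frac12e^{-t/2}y,
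$$
and $e^{-t/2}\sinh(d/2)\ge\frac12d_0-\frac1{10}d_0>\frac14d_0$. So the inequality persists for all $t$. The formula for $\partial U/\partial t$ follows from \eqref{Loew}. The last estimate follows from it by the Cauchy--Schwarz inequality, since
\[
\int_0^\infty\frac{|w|\,dt}{|1+\kappa w|^2}\le\int_0^\infty\frac{e^{-d}d'}{1-e^{-d}}\,dt=\log\frac1{1-|z|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(m,n)$ be admissible. Denote by $\Lambda$ the sum of the two main terms in the theorem, and put
$$
M_{mn}=\sup_{0\ne\eta\in\cH_2}\frac{Q_m(\eta)}{Q_n(\eta)} .
$$
In Steps 1--3 we show that $M_{mn}=\Lambda+O(\la+\la^3)$, and in Step 4 that $\sigma_{mn}=1/M_{mn}$. The main terms come from the square $\frac2m\ell_m^2$ in $Q_m$.

Set $N=\min\{m,n\}$ and $\Theta=\sqrt n\,(\la+\la^2)$, so that $\Theta^2/m\asymp\la+\la^3$. Let
$$
\tau=\frac{m(m-1)}{n(n-1)},\qquad\gamma=m-\tau n=\frac{m(n-m)}{n-1},\qquad\gamma'=\frac1{b_n}\binom m2 .
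$$
Then $\tau\lesssim\la^2$, $|\gamma|\lesssim n^{1/2}\Theta$ and $\gamma'\lesssim n^{-3/2}\Theta$. The functional $\ell=\ell_m-\tau\ell_n$ vanishes on constants. We shall approximate it by $E_n(\Psi,\cdot)$, where $\Psi=\gamma\vp+\gamma'\psi$ and
$$
\vp_j=\begin{cases}\dfrac1{2nj},&j<N,\\[1ex]0,&j\ge N,\end{cases}
\qquad\qquad\psi_j=\sum_{n<l\le\min\{j,m\}}\frac1{2l-1}.
$$
Note that $\Psi\in\cH_2$, and that $\psi=0$ if $m\le n$.

\medskip
\emph{Step 1. For all $\eta\in\cH_n$,}
\be\label{approx}
|\ell(\eta)-E_n(\Psi,\eta)|\lesssim\Theta\sqrt{E_n(\eta)} .
\ee

We begin with two general formulas. Put $|\eta|_n^2=\sum_{k<2n}k\eta_k^2$. An index $j<n$ has $j$ neighbours, all between $n-j$ and $2n$, so
$$
\sum_k\frac{\omega_{jk}}{2nj}|\eta_k|\le\frac3{2j}\sum_{k\sim j}|\eta_k|+\frac1{n^2}\sum_{k<n}k|\eta_k|\lesssim\frac{|\eta|_n}{\sqrt{j(n-j)}} .
$$
Together with \eqref{rows} this gives
\be\label{Ephi}
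E_n(\vp,\eta)=\sum_{j<N}\Big(\eta_j-\sum_k\frac{\omega_{jk}}{2nj}\eta_k\Big)=\sum_{j<N}\eta_j+O(|\eta|_n).
\ee

For $l>n$ let $\cC_l$ be the set of pairs of neighbours $(j,k)$ with $j<l\le k$. It consists of $d$ pairs with $k-j=d$ for each positive $d\in\{n-1,n-3,\ldots\}$, and $\sum d^2=b_n$. Consider the weighted averages
$$
\overline\eta_l=\frac1{b_n}\sum_d\sum_{|i|<d}(d-|i|)\eta_{l+i},\qquad l\ge n.
$$
They satisfy $\sum_{\cC_l}(\eta_k-\eta_j)=b_n(\overline\eta_l-\overline\eta_{l-1})$. On $\cC_l$ we have $|j+k-(2l-1)|<n$. Hence, for $m>n$,
\be\label{Epsi}
\begin{split}
E_n(\psi,\eta)=G_n(\psi,\eta)&=\sum_{l=n+1}^m\sum_{\cC_l}\frac{j+k}{2l-1}(\eta_k-\eta_j)\\
&=b_n(\overline\eta_m-\overline\eta_n)+O\Big(\sum_{l>n}\frac nl\sum_{\cC_l}|\eta_k-\eta_j|\Big).
\end{split}
\ee
The set $\cC_l$ has at most $n^2$ elements, all with $j+k>l$, and a pair lies in at most $n$ of these sets. By the Cauchy--Schwarz inequality the error in \eqref{Epsi} is $O\big(\sqrt{n^3G_n(\eta)}\big)$.

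To prove \eqref{approx} we may assume that $E_n(\eta)\le1$ and, subtracting a constant, that $\eta=\alpha+\beta^*+r$ as in Lemma~\ref{lemDec}. Since $\alpha$ and $\beta$ vanish on $[1,n]$, Lemma~\ref{lemUp}(b) shows that they vary by $O(n^{-3/2})$ on any interval of length $2n$. In particular $|\eta|_n\lesssim n^{-1/2}$.

The weight of $\eta_k$ in $\overline\eta_l$ vanishes if $|k-l|\ge n$, and otherwise it is at most $(n-|k-l|)^2/b_n\lesssim k/n^2$. Thus $|\overline r_l|\lesssim\|r\|/n\lesssim n^{-3/2}$. For odd $n$ all $d$ are even, so the averages of $\one^*$ vanish. Consequently, for either parity of $n$, we have $\overline\eta_l=\alpha_l+O(n^{-3/2})$, and
\be\label{pair}
E_n(\vp,\eta)=\sum_{j<N}r_j+O(n^{-1/2}),\qquad E_n(\psi,\eta)=b_n\alpha_m+O(n^{3/2}).
\ee
For odd $n$ the same argument, applied to $\eta^*=\beta+\alpha^*+r^*$, gives a formula for later use:
\be\label{pairstar}
Q_n(\psi^*,\eta)=G_n(\psi,\eta^*)=b_n\beta_m+O(n^{3/2}).
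\ee

We turn to $\ell(\eta)$. For $k\in\{m,n\}$ the Cauchy--Schwarz inequality yields
$$
\ell_k(r)=k\sum_{j<N}r_j+O\big(k\sqrt{k/N}\,\|r\|\big),
$$
so $\ell(r)=\gamma\sum_{j<N}r_j+O(\Theta)$. Also $\ell_n(\alpha+\beta^*)=0$. By Lemma~\ref{lemUp}(b) and $|\ell_m(\one^*)|\le m$,
$$
\ell_m(\alpha+\beta^*)=\binom m2\alpha_m+\beta_m\ell_m(\one^*)+O(m^2n^{-3/2})=\binom m2\alpha_m+O(\Theta).
$$
Comparing with \eqref{pair} we obtain \eqref{approx}.

\medskip
\emph{Step 2. With the supremum taken over either $\cH_2$ or $\cH_n$,}
\be\label{dual}
\frac2m\sup\frac{\ell_m^2}{Q_n}=\Lambda+O(\la+\la^3).
\ee

Since $j$ has at most $j$ neighbours, $\sum_{j,k<n}\omega_{jk}/(jk)\le4n$. The first equality in \eqref{Ephi} and the definition of $\ell$ therefore give
$$
E_n(\vp)=\frac{\log N+O(1)}{2n},\qquad
\ell(\vp)=\sum_{j<N}\frac{\gamma+(\tau-1)j}{2nj}=\frac{\gamma\log N}{2n}+O\Big(\frac\Theta{\sqrt n}\Big).
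$$
Next, $\psi_m=\frac12\log^+\la+O(1)$ and $\sum_{j<m}(\psi_m-\psi_j)\le m$. The sequence $\psi$ varies by $O(1)$ on intervals of length $2n$, and $\psi_k-\psi_j\le n/l$ on $\cC_l$. Using \eqref{Epsi} we find that
\be\label{psipsi}
E_n(\psi)=b_n\big(\tfrac12\log^+\la+O(1)\big),\qquad\ell(\psi)=\binom m2\big(\tfrac12\log^+\la+O(1)\big),
\ee
while $E_n(\vp,\psi)=O(n)$ by \eqref{Ephi}. Thus both $\ell(\Psi)$ and $E_n(\Psi)$ equal $T+O(\Theta^2)$, where
$$
T=\frac{\gamma^2}{2n}\log N+\frac{\gamma'^2b_n}2\log^+\la .
$$
By \eqref{approx},
$$
\sup\frac{\ell^2}{E_n}=\sup_\eta\big(2\ell(\Psi+\eta)-E_n(\Psi+\eta)\big)=2\ell(\Psi)-E_n(\Psi)+O(\Theta^2)=T+O(\Theta^2).
$$
By adding a constant to a sequence we can give $\ell_n$ any value without changing $\ell$ or $E_n$. Hence $\sup\ell_m^2/Q_n=\sup\ell^2/E_n+n\tau^2/2=T+O(\Theta^2)$. Now \eqref{dual} follows, because
$$
\frac{2T}m=\frac{m(m-n)^2}{n(n-1)^2}\log N+\frac{3m(m-1)^2}{2(n^3-n)}\log^+\la=\Lambda+O(\la+\la^3).
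$$

\medskip
\emph{Step 3. $M_{mn}=\Lambda+O(\la+\la^3)$.}

The lower bound follows from \eqref{dual}. For the upper bound let $E_n(\eta)\le1$ and decompose $\eta$ as before. By Lemma~\ref{lemUp}, $E_m(\alpha+r)\lesssim\la+\la^3$, which settles the case of even $n$.

Let $n$ be odd, so that $m$ is odd as well. Then $G_m(\beta^*-\beta_m\one^*)=G_m(\beta)$, and Lemma~\ref{lemUp} gives $E_m(\beta^*-\beta_m\one^*)\lesssim\la^3$ and $E_m(\one^*)\le2b_m$. In view of \eqref{pairstar},
$$
\sqrt{E_m(\eta)}\le\frac{\sqrt{2b_m}}{b_n}\,|Q_n(\psi^*,\eta)|+O\big(\sqrt{\la+\la^3}\big).
$$
By homogeneity we have, on all of $\cH_n$,
$$
Q_m\le L_1^2+L_2^2+O(\la+\la^3)\,Q_n,\qquad
L_1=\sqrt{\tfrac2m}\,\ell_m,\quad L_2=\frac{\sqrt{3b_m}}{b_n}\,Q_n(\psi^*,\cdot).
$$
The supremum of $(L_1^2+L_2^2)/Q_n$ is the largest eigenvalue of the Gram matrix of $L_1,L_2$ in the dual of $(\cH_n,Q_n)$. By \eqref{dual} and \eqref{psipsi}, both diagonal entries are at most $\Lambda+O(\la+\la^3)$. The off-diagonal entry is $\sqrt{3b_m}\,L_1(\psi^*)/b_n=O(\la^3)$, because $|\ell_m(\psi^*)|\le m\psi_m+m^2$. This proves the upper bound.

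\medskip
\emph{Step 4. $\sigma_{mn}=1/M_{mn}$.}

Applying Lemmas \ref{lemExp} and \ref{lemQ} to $\ve\phi$, with $\phi$ bounded and $\ve\to0$, we get $\sigma_{mn}\le1/M_{mn}$. Conversely, fix $0<s<1/M_{mn}$; in this step constants may depend on $m$, $n$ and $s$. Put $P=P_n-sP_m$, and define $\cB$ and $\cQ$ likewise. Let $p=2$ for even $n$ and $p=3$ for odd $n$. Since $M_{pn}<\infty$ by Step 3, for all $\phi\in L^2$ we have
\be\label{coer}
\cQ(\phi)\gtrsim\cQ_n(\phi)\gtrsim\cQ_p(\phi)\ge\int_0^1\phi^2P_p(4u)\,du .
\ee
Testing this on indicators of short intervals shows that $P\gtrsim P_p$ on $[0,4]$. Thus $P/P_p$, which is a polynomial, is positive on $[0,4]$. Using \eqref{coer} and the fact that $P_p$ is non-increasing, we can choose $\ve\in(0,\frac12)$ and then $\chi_0>0$ so that
$$
\cB(\phi)\ge-(1-2\ve)\int_0^1\phi^2P(4u)\,du,\qquad(1-2\ve)P(4u)\le(1-\ve)P\big((4-y)u\big)
$$
for all $\phi\in L^2$, $u\in[0,1]$ and $y\in[0,\chi_0]$.

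Now let $\theta$ generate $f\neq K$. Put $\delta=D_2(f)$ and $I=\int_0^1\chi P((4-\chi)u)\,du$, so that $I\lesssim\delta$. Since $\sin^2\phi\le\chi$, the last display gives $\cB(1_{\{\chi\le\chi_0\}}\sin\phi)\ge-(1-\ve)I$. The kernel of $\cB$ is bounded and the set $\{\chi>\chi_0\}$ has measure $O(\|\phi\|_3^3)$. Hence Lemma~\ref{lemExp} yields
$$
D_n(f)-sD_m(f)\ge\ve I-O\big(\|\phi\|_2\|\phi\|_3^3\big).
$$
We have $P((4-\chi)u)\gtrsim4-(4-\chi)u\ge\max\{1-u,\chi\}$, so $\int\chi^2$ and $\int(1-u)\chi$ are $O(I)$. For small $\delta$ we split the integral $\delta=\int\chi$ at $u=1-I^{1/3}$ and find that $\delta\lesssim I^{2/3}$. (This exponent appears already in \cite{Bom}.) Therefore
$$
\|\phi\|_2\|\phi\|_3^3\le\|\phi\|_2^2\|\phi\|_4^2\lesssim\delta\sqrt I\lesssim I^{7/6},
$$
and $D_n(f)\ge sD_m(f)$ once $\delta$ is small enough. By density this holds for all $f\in S$ near $K$. Hence $\sigma_{mn}\ge s$, and Theorem~\ref{main} is proved. \qed

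\begin{proof}[Proof of the first corollary]
By Theorem~\ref{main} and Lemma~\ref{lemA}, $B_{mn}/\sigma_{mn}=B_{mn}\Lambda+O(1)$. If $m>n$ and \eqref{B} holds, then $B_{mn}=\la^{-3}(1+O(n^{-2}))$ and the first formula follows. In general $B_{mn}/\sigma_{mn}\ge1$ by \cite{PR}, so
\[
\frac{B_{mn}}{\sigma_{mn}}\asymp1+\Big(\frac{\la-1}{\la+1}\Big)^2\log N+\log^+\la\asymp1+\Big(\frac{\la-1}{\la+1}\Big)^2\log m.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{global}}

In this section $n$ is a fixed even number and constants may depend on it. By Theorem~\ref{main}, $M=M_{mn}=1/\sigma_{mn}\asymp m^3\log m$ for large $m$.

Suppose that the theorem fails along a sequence $m\to\infty$ with $n-1$ dividing $m-1$. For each such $m$ the functional $D_m-MD_n$ attains a non-negative maximum on $S$ at some $f$ which is not one of the $K_\omega$ with $\omega^{n-1}=1$. We have $D_n(f)\le D_m(f)/M\le2m/M\to0$. By compactness and the equality case of de Branges' theorem, $f$ approaches this set of rotations. Rotating by such an $\omega$ changes neither $a_n$ nor $a_m$, so we may assume that $f\to K$. Since $\sigma_{2n}>0$, the number $\delta=D_2(f)>0$ is $O(D_n(f))$. Hence $\rho=m\sqrt{\delta\log m}$ satisfies
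\be\label{rho}
0<\rho^2\lesssim D_m(f)/m\le2 .
\ee

The function $f$ maximizes the real part of a linear functional which is not constant on $S$. Every such function maps $\mathbb D$ onto the complement of a single analytic arc \cite[Ch.~10]{Du}. So $f$ is generated by some $\theta$ with values in $[-\pi,\pi]$ for which $\kappa=e^{i\theta}$ is continuous. We put
$$
\mu(t)=\min\{1,e^{t/2}/m\},\qquad\nu(t)=\min\{1,me^{-t/2}\}=me^{-t/2}\mu(t).
$$

\medskip
\emph{Step 1. For large $m$ and all $t>0$,}
\be\label{point}
|\theta(t)|\lesssim\frac{\rho\,\mu(t)}{\sqrt{\log m}} .
\ee

Fix $t$ and write $w=w(z,t)$, $\theta=\theta(t)$ and $\kappa=\kappa(t)$. We have $f=e^tg(w)$, where $g\in S$ is generated by $\theta(t+\cdot)$, so that $D_2(g)\le e^t\delta$. Define the numbers $e_k$ and the function $R$ by
$$
\Big(\frac w{g(w)}\Big)^{1/2}=1-w+\sum_{k\ge1}e_kw^k,\qquad R=\sum_{k\ge1}(2k-1)e_kw^k .
$$
The area theorem for $g(z^{-2})^{-1/2}$ reads $\sum(2k-1)|e_k|^2\le2\re e_1=D_2(g)$. Differentiation gives $e^twg'(w)=e^{-t/2}f^{3/2}w^{-1/2}(1+w-R)$. Here and below, all square roots are determined by one choice of $z^{1/2}$.

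We use a needle variation, as in the proof of Pontryagin's principle. Replacing the function $\kappa$ by $1$ on $[t-h,t]$ changes $w$ by
$$
-2h\,\frac{(\kappa-1)w^2}{(1+\kappa w)(1+w)}+o(h)
$$
and leaves $g$ unchanged. So it changes $a_k$ by $-2h\Delta_k+o(h)$, where
$$
\Delta_k=(\kappa-1)e^{-t/2}[z^k]\big(f^{3/2}\Gamma\big),\qquad\Gamma=\frac{w^{1/2}}{1+\kappa w}\Big(1-\frac R{1+w}\Big).
$$
The maximality of $f$ implies that
\be\label{PMP}
M\re\Delta_n\ge\re\Delta_m .
\ee

Let $w_0=K^{-1}(e^{-t}K)$ be the solution of \eqref{Loew} for $\theta\equiv0$. By the proof of Lemma~\ref{lemExp}, the first $n$ coefficients of $f-K$ and of $e^t(w-w_0)$ are $O(\sqrt\delta)$. So are those of $R$ as a series in $z$. Comparing with \eqref{Y} we see that $2e^t\Delta_n=[z^n]Y_u(K)+O(|\theta|\sqrt\delta)$. As $P_n>0$ on $[0,4]$, there is $c>0$ such that
\be\label{Dn}
e^t\re\Delta_n\le-c\,\theta^2+O(|\theta|\sqrt\delta).
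\ee
We claim that
\be\label{Dm}
e^t|\re\Delta_m|\lesssim m^3(\theta^2+\rho\mu|\theta|).
\ee
For large $m$, inequalities \eqref{PMP}--\eqref{Dm} give $|\theta|\lesssim\sqrt\delta+\rho\mu/\log m$. This implies \eqref{point}, because $\mu\ge1/m$.

To prove \eqref{Dm} we use Cauchy's formula on the circle $|z|=e^{-L/m}$, where $L\ge1$ is a constant. There Lemma~\ref{lemFlow} gives $|U-(1-z)|\le\sqrt2\rho/m$ at all times, and we fix $L$ so large that this is at most $|1-z|/2$. Since $f=z/U(\infty)^2$,
$$
|f|^{3/2}\lesssim|1-z|^{-3},\qquad|f^{3/2}-K^{3/2}|\lesssim\rho|1-z|^{-3},\qquad\int\frac{|dz|}{|1-z|^3}\lesssim m^2 .
$$
The lemma also gives $1-|w|\gtrsim\mu$ and $|w|^{1/2}\lesssim\nu$, and the same for $w_0$. Hence
$$
|R|\lesssim\sqrt{e^t\delta}\,\frac{|w|}{1-|w|}\lesssim m\sqrt\delta\le\rho .
$$
It follows that
$$
(\kappa-1)\Gamma=w^{1/2}(1+w-R)\Big(\frac\kappa{1+\kappa w}-\frac1{1+w}\Big)=O\Big(\frac\nu\mu\Big)=O(me^{-t/2}).
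$$
So $e^t|\Delta_m|\lesssim m^3$, which proves \eqref{Dm} when $|\theta|\ge1$.

Let $|\theta|<1$, and let $\Omega(z)$ be the largest of $1$, $|1+w|^{-1}$, $|1+w_0|^{-1}$ and $|1+\kappa w|^{-1}$. We always have $\Omega\lesssim1/\mu$. If $|1-z|\le e^{-t/2}/8$, then $|1-w|\le e^{t/2}|U|\le\frac3{16}$, and likewise for $w_0$, so that $\Omega=1$. Therefore
$$
\int\frac{\Omega^2\,|dz|}{|1-z|^3}\lesssim m^2+\mu^{-2}\min\{e^t,m^2\}\lesssim m^2 .
$$
Put $x=w^{1/2}$, $x_0=w_0^{1/2}$ and $\Gamma_0=x_0/(1+w_0)$. By the definition of $U$,
$$
|x-x_0|=e^{t/2}\,\frac{|U-(1-z)|}{|z|^{1/2}}\cdot\frac{|xx_0|}{|1+xx_0|}\lesssim\frac{e^{t/2}\rho}m\cdot\frac{\nu^2}\mu=\rho\nu .
$$
Thus $|\Gamma_0|\lesssim\Omega\nu$ and
$$
\Gamma-\Gamma_0=\frac{(x-x_0)(1-xx_0)+(1-\kappa)x_0w}{(1+\kappa w)(1+w_0)}-\frac{xR}{(1+\kappa w)(1+w)}=O\big(\Omega^2\nu(\rho+|\theta|)\big).
$$
So $[z^m](K^{3/2}\Gamma_0)$ is a real number of size $O(m^2\nu)$, and $[z^m](f^{3/2}\Gamma)$ differs from it by $O(m^2\nu(\rho+|\theta|))$. Since $\re(\kappa-1)=O(\theta^2)$ and $e^{t/2}m^2\nu=m^3\mu$, this proves \eqref{Dm}.

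\medskip
\emph{Step 2. The limit of the $m$-th coefficient.}

Let $\vt=\theta/\rho$. Then
\be\label{vt}
|\vt|\lesssim\frac\mu{\sqrt{\log m}},\qquad\int_0^\infty e^{-t}\vt^2dt\lesssim\frac1{m^2\log m},\qquad\int_0^\infty e^{-t/2}|\vt|\,dt\lesssim\frac1m .
\ee
The first bound is \eqref{point} and the second follows from the definition of $\rho$. For the third we use the Cauchy--Schwarz inequality on $[0,2\log m]$ and the first bound beyond that point. Passing to a subsequence, we may assume that
$$
\frac m2\int_0^\infty e^{-t/2}\vt\,dt\to a\in\mathbb R,\qquad\rho\to\rho_0\in[0,\infty).
$$
For $\zeta\in\mathbb C$ let $f_\zeta$ be the power series generated by $\zeta\vt$, so that $f=f_\rho$. Its coefficients are finite sums of iterated integrals of powers of $e^{i\zeta\vt}$ against integrable weights, hence entire functions of $\zeta$. We claim that
\be\label{limit}
\frac{a_m(f_\zeta)}m\to e^{ia\zeta}\qquad\text{locally uniformly in }\mathbb C .
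\ee

Restrict $\zeta$ to a fixed disk. By \eqref{vt} there is a constant $L>\sup|a\zeta|$ such that, for large $m$, Lemma~\ref{lemFlow} applies to $\zeta\vt$ and gives $|U-(1-z)|\le|1-z|/2$ for $|z|\le e^{-L/m}$. So $f_\zeta=z/U(\infty)^2$ is analytic there. With $z=e^{-s/m}$ and $s=L+iy$,
\be\label{Cauchy}
\frac{a_m(f_\zeta)}m=\frac1{2\pi}\int_{-\pi m}^{\pi m}\frac{z\,e^s}{(mU(\infty))^2}\,dy ,
\ee
and the integrand is $O(|s|^{-2})$ uniformly in $m$ and $\zeta$.

Now fix $s$ and $\zeta$, and let constants depend on them. We have $|1-w|\le e^{t/2}|U|\le Ce^{t/2}/m$. As long as this bound is at most $\frac12$, each of $z$, $w$, $\kappa$ and $(w/z)^{1/2}$ is $1+O(\mu)$. At later times $\mu\gtrsim1$ and $|1+\kappa w|\ge1-|w|^{1/2}\gtrsim1$. In both cases $z(w/z)^{1/2}/(1+\kappa w)=\frac12+O(\mu)$, so by \eqref{U}
$$
\frac{\partial U}{\partial t}=-\frac{i\zeta}2e^{-t/2}\vt+O\big(e^{-t/2}|\vt|\mu\big).
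$$
Since $\int_0^\infty e^{-t/2}\mu^2dt\le4/m$, the first bound in \eqref{vt} shows that $mU(\infty)\to s-ia\zeta$. By dominated convergence, \eqref{Cauchy} tends to
$$
\frac1{2\pi}\int_{-\infty}^\infty\frac{e^s\,dy}{(s-ia\zeta)^2}=e^{ia\zeta},
$$
and Vitali's theorem gives \eqref{limit}.

\medskip
\emph{Step 3. The contradiction.}

Consider the even entire functions
$$
h_m(\zeta)=1-\frac{a_m(f_\zeta)+a_m(f_{-\zeta})}{2m}.
$$
For real $\zeta$ the coefficients of $f_\zeta$ and $f_{-\zeta}$ are conjugate, so $h_m(\zeta)=D_m(f_\zeta)/m$. By Lemma~\ref{lemExp} the Taylor series of $h_m$ begins with $\cQ_m(\phi)\zeta^2/(m\rho^2)$, where $\phi(u)=\theta(t)$ as before. By \eqref{limit}, $h_m(\zeta)\to1-\cos a\zeta$ locally uniformly. Since $h_m(\rho)/\rho^2\gtrsim1$ by \eqref{rho}, we must have $a\ne0$. Consequently,
$$
\frac{D_m(f)-\cQ_m(\phi)}{m\rho^4}\ \longrightarrow\ \frac{1-\cos a\rho_0-\frac12a^2\rho_0^2}{\rho_0^4}<0,
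$$
where the limit is $-a^4/24$ if $\rho_0=0$. On the other hand, Lemma~\ref{lemExp} and \eqref{point} give
$$
M\,|D_n(f)-\cQ_n(\phi)|\lesssim M\|\phi\|_4^4\lesssim M\delta\,\frac{\rho^2}{\log m}\lesssim\frac{m\rho^4}{\log m}.
$$
As $\cQ_m\le M\cQ_n$, we conclude that $D_m(f)-MD_n(f)<0$ for large $m$. This contradicts the choice of $f$ and proves Theorem~\ref{global}. \qed

\section{Appendix: Calculation of $\cQ_n$}

We prove Lemma~\ref{lemQ}. Put $\eta_0=0$ and $\xi_k=\eta_k-\eta_{k-1}$. Parseval's identity for the Legendre polynomials gives $\|\phi\|_2^2=\sum(2k-1)\xi_k^2=Q_2(\eta)$ and shows that $\phi\mapsto\eta$ is a bijection onto $\cH_2$. Both $\cQ_n(\phi)$ and $Q_n(\eta)$ are continuous in this norm, the latter by Lemma~\ref{lemUp}. Since $\sum1/(2k-1)=\infty$, the functional $\sum\xi_k$ is unbounded on the finitely supported sequences $\xi$, so its kernel is dense. We may therefore assume that both $\phi$ and $H(z)=\sum\eta_jz^j$ are polynomials.

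Let $T_u=(1+4uK)^{-1/2}=(1-z)\sum_{k\ge0}p_k(1-2u)z^k$. Then
$$
H=K\int_0^1\phi(u)T_u\,du,\qquad X_v(K)=2K^2T_v,\qquad X_u'(K)=3KT_u-\frac12\frac{\partial T_u}{\partial u}.
$$
An integration by parts in $u$, as in the appendix of \cite{Ef}, gives
$$
\sum_n\cQ_n(\phi)z^n=K(3H^2+W),\qquad W=\phi(0)H+K\iint_{u<v}\phi'(u)\phi(v)T_uT_v\,du\,dv .
$$
The function $W$ has real coefficients and vanishes at the origin. It is bounded in $\mathbb D$, because $\int_0^1|T_u|\,du\lesssim|K|^{-1/2}$.

Let $z\to e^{ix}$ with $0<x<\pi$. We may pass to the limit under the integrals, since $T_u$ stays bounded in $L^{3/2}[0,1]$. Write $H(e^{ix})=H_1(x)+iH_2(x)$ and $s=\sin^2(x/2)$. Then $K=-1/(4s)$, and $T_u=(1-u/s)^{-1/2}$ is positive for $u<s$ and purely imaginary for $u>s$. Hence
$$
-4\sqrt s\,H_1=\int_0^s\frac{\phi(u)\,du}{\sqrt{s-u}},
$$
and only the range $u<s<v$ contributes to the imaginary part of the double integral. Thus
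\begin{align*}
\im W&=H_2\Big(\phi(0)+\sqrt s\int_0^s\frac{\phi'(u)\,du}{\sqrt{s-u}}\Big)=H_2\sqrt s\,\frac d{ds}\big(-4\sqrt s\,H_1\big)\\
&=-2H_1H_2-4\tan(x/2)\,H_1'(x)H_2(x).
\end{align*}
So $Z=W+H^2$ satisfies $\im Z=-4\tan(x/2)H_1'H_2$. We use the elementary identities
$$
\tan\frac x2\,\sum_{k<n}(n-k)\sin kx=\frac{A_n(x)}2,\qquad\frac{\sin nx\,\sin jx}{\sin x}=\sum_{k\sim j}\sin kx .
$$
With double sums running over ordered pairs, they give
\begin{align*}
[z^n](KZ)=-\frac4\pi\int_0^\pi A_nH_1'H_2\,dx&=2n\sum_jj\eta_j^2-\sum_{j\sim k}(j+k)\eta_j\eta_k\\
&=G_n(\eta)+\sum_{j<n}j(n-j)\eta_j^2,
\end{align*}
by \eqref{rows}. Finally, $2(n-j-k)^+=\frac2n(n-j)(n-k)-v_{jk}$ for $j,k<n$, so
$$
2[z^n](KH^2)=\frac2n\,\ell_n(\eta)^2-\sum_{j,k}v_{jk}\eta_j\eta_k .
$$
Adding the last two formulas and using \eqref{rows} once more, we obtain $\cQ_n(\phi)=G_n(\eta)+V_n(\eta)+\frac2n\ell_n(\eta)^2=Q_n(\eta)$. \qed

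\medskip
For instance, $\phi(u)=1-u$ corresponds to $\eta=(\frac12,\frac23,\frac23,\ldots)$, and then $Q_n(\eta)=\frac19(n-1)(2n^2-4n+3)$. This is the value computed in \cite{Ef}, and it gives back Leung's estimate \eqref{Leung}.

\begin{thebibliography}{99}

\bibitem{AB} D. Aharonov and D. Bshouty, \emph{A problem of Bombieri on univalent functions}, arXiv:1607.03708.

\bibitem{Bom} E. Bombieri, \emph{On the local maximum property of the Koebe function}, Invent. Math. \textbf{4} (1967), 26--67.

\bibitem{dB} L. de Branges, \emph{A proof of the Bieberbach conjecture}, Acta Math. \textbf{154} (1985), 137--152.

\bibitem{BH} D. Bshouty and W. Hengartner, \emph{A variation of the Koebe mapping in a dense subset of $S$}, Canad. J. Math. \textbf{39} (1987), 54--73.

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{Ef} I. Efraimidis, \emph{On the failure of Bombieri's conjecture for univalent functions}, arXiv:1612.07242.

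\bibitem{EP} I. Efraimidis and C. Pastor, \emph{Some more counterexamples for Bombieri's conjecture on univalent functions}, arXiv:1710.10462.

\bibitem{GR} R. Greiner and O. Roth, \emph{On support points of univalent functions and a disproof of a conjecture of Bombieri}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3657--3664.

\bibitem{Ha} W. K. Hayman, \emph{Research Problems in Function Theory}, Athlone Press, London, 1967.

\bibitem{Lee} G. B. Leeman, Jr., \emph{A local estimate for typically real functions}, Pacific J. Math. \textbf{52} (1974), 481--484.

\bibitem{Le} Y. J. Leung, \emph{On the Bombieri numbers for the class $S$}, J. Anal. \textbf{24} (2016).

\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{PR} D. Prokhorov and O. Roth, \emph{On the local extremum property of the Koebe function}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 301--312.

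\bibitem{PV} D. Prokhorov and A. Vasil'ev, \emph{Optimal control in Bombieri's and Tammi's conjectures}, Georgian Math. J. \textbf{12} (2005), 743--761.

\end{thebibliography}

\end{document}
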